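\documentclass[twocolumn,pra]{revtex4-1}
\usepackage{amssymb,amsmath}
\def\cp#1{\mathbf{#1}}

\begin{document}

\title{Measuring the full molecule spectrum of Fermi polarons from the linear response to spin-orbit coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the linear response of a spin-orbit coupled impurity determines the whole spectral function of the dressed molecule in a Fermi sea, including its dispersion, residue and width. Neither adiabatic preparation nor an auxiliary bound state is needed. With one particle-hole excitation retained, the molecule dispersion is the lower edge of a response that survives in the thermodynamic limit, and an explicit inversion formula gives the molecule spectrum at any temperature. We then remove the truncation by adding a few fast majority atoms with momentum $q$. For a bath at zero temperature they produce a background-free signal that reproduces the exact molecule spectrum. Its lines have no energy shift, and we bound the error in their weights rigorously in terms of ground-state energies. For a stable three-dimensional gas this error is $O[(k_F/q)^{3/2}]$, uniformly in the system size and on both sides of the polaron-molecule transition.
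\end{abstract}
\maketitle

\section{Introduction}

An impurity attracted to a Fermi sea can form two kinds of quasi-particle. One is the Fermi polaron, whose energy and residue have been measured by radio-frequency spectroscopy\cite{Zwierlein,Grimm} and whose dispersion has recently been mapped out\cite{moving}. The other is a dressed molecule, which becomes the ground state through a first-order transition at strong attraction\cite{Prokofev,Punk}. At fixed fermion number they form two minima of the impurity dispersion, at total momentum ${\cp Q}=0$ and $|{\cp Q}|=k_F$\cite{Cui}. Finite temperature and impurity density smooth out the transition\cite{Sagi,Parish}, so it is desirable to measure the two branches separately.

The molecule is the difficult one, because its overlap with a bare impurity vanishes in the thermodynamic limit. Ordinary injection spectroscopy has therefore been considered unable to detect it\cite{Schmidt,ShiCui}, and two alternatives have been proposed. The first starts from an auxiliary, deeply bound dimer whose dressing by the bath can be neglected\cite{Schmidt,Qu}. For a narrow resonance, Ref.\cite{Schmidt} obtains the molecule spectral function in this way. For a broad one it obtains a reweighted version within a truncated basis. The second, due to Shi and Cui\cite{ShiCui}, uses spin-orbit coupling (SOC) on the impurity to prepare molecules adiabatically. Their effective mass is then read from a thermal momentum distribution. That scheme is analyzed with one particle-hole excitation and probes the bottom of the band. It requires locally stable, thermalized molecules at a temperature below about $0.05E_F$.

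Here we show that linear response to SOC suffices, and that it yields the entire molecule spectral function $\rho({\cp P},E)$. In the setting and truncation of Ref.\cite{ShiCui}, we find that the response at $|{\cp Q}|\sim k_F$ is finite and traces the molecule dispersion. It can also be inverted for $\rho$ at any temperature [Eq.(\ref{inv})]. Our main result, Eqs.(\ref{rate},\ref{main}), uses no truncation. If the bath contains a few fast atoms, the spin-flip rate below the usual absorption threshold measures the exact $\rho$, with a rigorous error bound that vanishes as their momentum grows. The molecule may be stable, metastable or damped.

We define the response in Section~\ref{model} and derive an operator identity for it. Section~\ref{sea} treats the plain Fermi sea, and Section~\ref{probe} proves the main result. Section~\ref{summary} gives a summary.

\section{Model and formalism}\label{model}

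We consider an impurity of mass $m$ among fermions of mass $m_f$ and density $n=N/V$, in dimension $d=2$ or $3$. The Hamiltonian is that of Ref.\cite{ShiCui} ($\hbar=k_B=1$):
\begin{align}
H_{\rm soc}={}&H+\sum_{\cp k}(\epsilon_{\cp k}+\omega)c^{\dag}_{{\cp k}\downarrow}c_{{\cp k}\downarrow}\nonumber\\
&+\Omega\sum_{\cp k}(c^{\dag}_{{\cp k}+{\cp Q},\uparrow}c_{{\cp k}\downarrow}+h.c.),\\
H={}&\sum_{\cp k}(\epsilon_{\cp k}c^{\dag}_{{\cp k}\uparrow}c_{{\cp k}\uparrow}+\epsilon^f_{\cp k}f^{\dag}_{\cp k}f_{\cp k})-E_{\rm FS}+gF^{\dag}F.
\end{align}
Here $\epsilon_{\cp k}=k^2/(2m)$ and $\epsilon^f_{\cp k}=k^2/(2m_f)$. The SOC has strength $\Omega$, momentum ${\cp Q}$ and detuning $\omega$. Energies are counted from the energy $E_{\rm FS}$ of the Fermi sea $|{\rm FS}\rangle_N$. The operator $F=V^{-1/2}\sum_{\cp k}e^{i{\cp k}\cdot\hat{\cp r}}f_{\cp k}$ removes a fermion at the position $\hat{\cp r}$ of the spin-$\uparrow$ impurity.

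We regularize the interaction on a periodic lattice, so that all operators are finite matrices. In 3D, $1/g=\mu/(2\pi a_s)-V^{-1}\sum_{\cp k}2\mu/k^2$, with scattering length $a_s$ and reduced mass $\mu$. In both dimensions $g<0$, and $g\to0^-$ as the cutoff is removed.

The impurity starts at rest in spin $\downarrow$, and SOC couples it to $|\phi\rangle=c^{\dag}_{{\cp Q}\uparrow}|{\rm FS}\rangle_N$. We define
\begin{equation}
|u(z)\rangle=(z-H)^{-1}|\phi\rangle,\qquad G({\cp Q},z)=\langle\phi|u(z)\rangle .
\end{equation}
In linear response the spin-flip rate is $R=2\pi\Omega^2A({\cp Q},\omega)$, with $A=-{\rm Im}\,G({\cp Q},\omega+i0)/\pi$.

The molecule belongs to the sector with $N+1$ fermions, where $H$ has eigenstates $|\nu\rangle$ and energies $E_\nu$. Its spectral function is
\begin{align}
\rho({\cp P},E)&=\sum_\nu w_\nu\,\delta(E-E_\nu),\label{rho}\\
w_\nu&=|\langle\nu|\Delta^{\dag}_{\cp P}|{\rm FS}\rangle_N|^2,\nonumber
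\end{align}
with $\Delta^{\dag}_{\cp P}=gV^{-1/2}\sum_{\cp k}f^{\dag}_{\cp k}c^{\dag}_{{\cp P}-{\cp k},\uparrow}$. This is the spectral function of the exact pair propagator, whose pole defines the molecule\cite{Prokofev}. An undamped molecule contributes $Z_P\,\delta(E-E_M(P))$.

To connect the two sectors, let $J^{\dag}_{\cp q}=gF^{\dag}e^{i{\cp q}\cdot\hat{\cp r}}$. Direct calculation gives
\begin{align}
[H,f^{\dag}_{\cp q}]&=\epsilon^f_{\cp q}f^{\dag}_{\cp q}+V^{-1/2}J^{\dag}_{\cp q},\label{comm}\\
J^{\dag}_{\cp q}|\phi\rangle&=\Delta^{\dag}_{{\cp Q}+{\cp q}}|{\rm FS}\rangle_N,\label{Jphi}\\
J^{\dag}_{\cp q}J_{\cp q}&=g^2F^{\dag}F\equiv\hat C.\label{JJ}
\end{align}
Up to a factor $4\mu^2$, $\hat C$ is Tan's contact\cite{Tan}. Applying (\ref{comm}) to $|u(z)\rangle$, we obtain
\begin{equation}
(z+\epsilon^f_{\cp q}-H)f^{\dag}_{\cp q}|u(z)\rangle=f^{\dag}_{\cp q}|\phi\rangle-\frac{J^{\dag}_{\cp q}|u(z)\rangle}{\sqrt V}.\label{id}
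\end{equation}
This use of the commutator follows the method of Chew and Low for meson scattering\cite{ChewLow}.

\section{Molecule detection in a plain Fermi sea}\label{sea}

First we keep one particle-hole excitation, as in Ref.\cite{ShiCui}, and take the thermodynamic and zero-range limits. This truncation is equivalent to the ladder approximation, at zero\cite{Chevy} and finite\cite{Liu} temperature $T$. It gives $G^{-1}=z-\epsilon_{\cp Q}-\Sigma$, with
\begin{align}
\Sigma({\cp Q},z)&=\int_{\cp q}n_{\cp q}\,{\cal T}({\cp Q}+{\cp q},z+\epsilon^f_{\cp q}),\\
{\cal T}^{-1}({\cp P},z)&=\frac1g+\int_{\cp k}\frac{1-n_{\cp k}}{\epsilon^f_{\cp k}+\epsilon_{{\cp P}-{\cp k}}-z}.\label{T}
\end{align}
Here $\int_{\cp q}=\int d^dq/(2\pi)^d$ and $n_{\cp q}$ is the Fermi function. At this level $\rho$ is defined by ${\cal T}=\int dE\,\rho/(z-E)$. The function $\Gamma=-{\rm Im}\,\Sigma/\pi$ therefore obeys
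\begin{equation}
\Gamma({\cp Q},\omega)=\int_{\cp q}n_{\cp q}\,\rho({\cp Q}+{\cp q},\omega+\epsilon^f_{\cp q}).\label{conv}
\end{equation}
It is measurable, since $A$ fixes $G=\int d\omega\,A/(z-\omega)$ and hence $\Sigma$.

Eq.(\ref{conv}) contains the well-known molecule-hole continuum\cite{Massignan,Parish,HH}. Its onset has been studied for heavy impurities\cite{Pimenov}, and a moving polaron has been seen to enter it\cite{moving}. Our aim is to recover the molecule from it.

Take $T=0$ and a molecule band with $m_f\le M_P<\infty$, where $M_P=P/E_M'(P)$. This describes a locally stable molecule of effective mass $M_0$. The pair continuum in (\ref{T}) lies above $E_F$, so only the pole contributes to (\ref{conv}) for $\omega<0$.

A molecule and a hole have energy $E_M(|{\cp Q}+{\cp q}|)-\epsilon^f_{\cp q}$. At fixed $q$ this is smallest for ${\cp q}$ antiparallel to ${\cp Q}$. Along that direction its $q$-derivative is $(q-Q)/M_{|Q-q|}-q/m_f$, which is negative for $Q>0$. The continuum thus starts at
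\begin{equation}
\omega_Q=E_M(|p|)-E_F,\qquad p=Q-k_F,\label{edge}
\end{equation}
which we take to be negative. This is the molecule branch of Refs.\cite{Cui,ShiCui}.

Near the minimum, put $q=k_F-y$ and let $\theta$ be the angle between ${\cp q}$ and $-{\cp Q}$. To leading order the energy is
\begin{equation}
\omega_Q+vy+\frac{Qk_F}{M_{|p|}}(1-\cos\theta),\quad v=\frac{k_F}{m_f}+\frac{p}{M_{|p|}}>0.
\end{equation}
The measure is $k_F^2\,dy\,d\cos\theta/(4\pi^2)$ in 3D and $k_F\,dy\,d\theta/(4\pi^2)$ in 2D, with $y\ge0$. For $x=\omega-\omega_Q\to0^+$, Eq.(\ref{conv}) then gives
\begin{equation}
\Gamma\simeq\frac{Z_{|p|}}{4\pi^2v}\times
\begin{cases}
k_FM_{|p|}\,x/Q, & d=3,\\
\sqrt{8k_FM_{|p|}\,x/Q}, & d=2.
\end{cases}\label{onset}
\end{equation}
Since $\Gamma$ vanishes as a power, $\Sigma$ is continuous at the edge. Hence $A\simeq G({\cp Q},\omega_Q)^2\,\Gamma$, unless the polaron pole lies exactly there.

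The response is thus independent of volume. Each molecule-hole state has weight $O(1/V)$, but a fixed energy interval contains $O(V)$ of them. A reduction to a single molecule state misses this compensation.

As an example, take $d=3$, $m_f=m$, $Q=k_F$ and $E_M(0)\le0$. Eq.(\ref{T}) gives $Z_0^{-1}\le\int_{k>k_F}m^2/k^4=m^2/(2\pi^2k_F)$. Below the edge $\Sigma<0$. If no polaron pole lies there, we also have $G^{-1}<0$, and so $|G^{-1}|\le\epsilon_{\cp Q}-\omega$. It follows that
\begin{equation}
\frac{\partial A}{\partial\omega}\Big|_{\omega_Q^+}\ge\frac{M_0/(2m)}{[2E_F-E_M(0)]^2}.
\end{equation}
A scan of $Q$ therefore displays the whole double-well dispersion as the lower boundary of the response. The polaron appears as a line and the molecule as an edge.

We now drop the conditions on temperature and on the band. For $\tau=\tau_0+it$ with $0<\tau_0<1/T$, define
\begin{align}
\hat\Gamma({\cp r},\tau)&=\int_{\cp Q}\int d\omega\,e^{i{\cp Q}\cdot{\cp r}-\omega\tau}\,\Gamma({\cp Q},\omega),\\
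h({\cp r},\tau)&=\int_{\cp q}n_{\cp q}\,e^{-i{\cp q}\cdot{\cp r}+\epsilon^f_{\cp q}\tau},
\end{align}
and define $\hat\rho$ like $\hat\Gamma$. The molecule spectrum is then given, as a distribution, by
\begin{equation}
\rho({\cp P},E)=\int d^dr\int\frac{dt}{2\pi}\,e^{-i{\cp P}\cdot{\cp r}+E\tau}\,\frac{\hat\Gamma({\cp r},\tau)}{h({\cp r},\tau)}.\label{inv}
\end{equation}

To derive this, we first check convergence. Let $E_v(P)=P^2/[2(m+m_f)]-E_b$ be the two-body threshold in vacuum, with $E_b=0$ if there is no dimer. For real $z<E_v$, Eq.(\ref{T}) gives ${\cal T}^{-1}\le{\cal T}_{\rm vac}^{-1}<0$. Thus $\rho$ vanishes below $E_v$, and
\begin{equation}
\int\frac{\rho({\cp P},E)\,dE}{E-E_v+E_F}\le|{\cal T}_{\rm vac}({\cp P},E_v-E_F)|.
\end{equation}
The right side is independent of ${\cp P}$ by Galilean invariance. Therefore $\int dE\,e^{-\tau_0E}\rho\le{\rm const}\times e^{-\tau_0E_v(P)}$, and $\hat\rho$ converges absolutely and is continuous. The integral for $h$ converges because $\tau_0<1/T$.

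We may now shift the integration variables in (\ref{conv}), which gives $\hat\Gamma=h\hat\rho$. At fixed $\tau$, $h$ is a nonzero entire function of ${\cp r}$, so its zeros have measure zero. Dividing by $h$ and inverting the Fourier transform yields (\ref{inv}).

The product form of the self-energy is a standard tool for computing $\Sigma$ from ${\cal T}$\cite{Haussmann}. Used in reverse, it requires only the measured response and the bath distribution. It covers all momenta and does not rely on thermalized molecules.

However, Eq.(\ref{inv}) amplifies noise where $h$ is small, and it rests on the truncation. The latter matters, because Monte Carlo calculations at ${\cp Q}=0$ find anomalously little weight in the continuum above the polaron\cite{Goulko}. We therefore turn to a scheme whose weights can be controlled exactly.

\section{Exact molecule spectrum from fast probe atoms}\label{probe}

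At $T=0$, we populate modes ${\cp q}$ outside the Fermi sea with small independent probabilities $\lambda_{\cp q}$. This could be done by velocity-selective Raman transfer\cite{Kasevich} from a spectator state of the majority atoms. These probe atoms interact neither with the bath nor with the $\downarrow$ impurity, so the initial state is stationary.

To first order in $\lambda$, the spectrum becomes $A+\sum_{\cp q}\lambda_{\cp q}(A_{\cp q}-A)$, where
\begin{equation}
A_{\cp q}=\sum_\nu|\langle\nu|f^{\dag}_{\cp q}|\phi\rangle|^2\,\delta(\omega+\epsilon^f_{\cp q}-E_\nu).
\end{equation}
Let ${\cal E}_N$ be the ground-state energy of $H$ for the $\uparrow$ impurity and $N$ fermions. For $\omega<{\cal E}_N$ we have $A=0$, while $G$ is real and negative. The whole signal then comes from the probes, and we write it as
\begin{equation}
R=2\pi[\Omega\,G({\cp Q},\omega)]^2\int_{\cp q}\lambda_{\cp q}\,\tilde\rho_{\cp q}({\cp Q}+{\cp q},\omega+\epsilon^f_{\cp q}).\label{rate}
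\end{equation}
Here $\tilde\rho_{\cp q}({\cp P},E)=\sum_\nu\tilde w_\nu\delta(E-E_\nu)$, with ${\cp P}={\cp Q}+{\cp q}$ and
\begin{equation}
\tilde w_\nu=\frac{V|\langle\nu|f^{\dag}_{\cp q}|\phi\rangle|^2}{G({\cp Q},\omega_\nu)^2},\qquad\omega_\nu=E_\nu-\epsilon^f_{\cp q}.
\end{equation}
A narrow beam of density $n_p=\int_{\cp q}\lambda_{\cp q}$ thus measures $\tilde\rho_{\cp q}$. The SOC momentum selects ${\cp P}$ and the detuning selects $E$. The lines of $\tilde\rho_{\cp q}$ lie at exactly the energies $E_\nu$ of (\ref{rho}), so it remains to compare the weights.

For $0<s<1/|g|$, let ${\cal E}_N(s)$ be the ground-state energy after the replacement $1/g\to1/g+s$. In 3D this is the stronger attraction $1/a_s\to1/a_s+2\pi s/\mu$. Any $s>0$ is allowed once the cutoff is large enough.

Our main result is the following. {\it Fix an upper energy $E_*\ge{\cal E}_{N+1}$ and a probe momentum $q>k_F$, and set $\omega_*=E_*-\epsilon^f_{\cp q}$. Suppose that $D\equiv{\cal E}_N-\omega_*>0$, and take any $s,s'\in(0,1/|g|)$ with ${\cal E}_N(s)\ge\omega_*$. Then, for every ${\cp P}$,}
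\begin{align}
\sum_{E_\nu\le E_*}\big(\sqrt{\tilde w_\nu}-\sqrt{w_\nu}\big)^2&\le\sigma^2\equiv\frac4e\,\frac{n\,C_*}{s\,D},\label{main}\\
C_*&=\frac{E_*-{\cal E}_{N+1}(s')}{s'}.\nonumber
\end{align}
It holds for any volume, cutoff and mass ratio. We prove it in four steps.

First, we find the exact transition amplitude. Put $z=\omega_\nu$ in (\ref{id}), which is allowed since $\omega_\nu\le\omega_*<{\cal E}_N$. Projecting onto $\langle\nu|$ annihilates the left side, so
\begin{equation}
\sqrt V\langle\nu|f^{\dag}_{\cp q}|\phi\rangle=\langle\nu|J^{\dag}_{\cp q}|u(\omega_\nu)\rangle .
\end{equation}
Let $P_\perp=1-|\phi\rangle\langle\phi|$ and $|b\rangle=P_\perp H|\phi\rangle$, and let $H_\perp$ be $P_\perp HP_\perp$ restricted to the complement of $|\phi\rangle$. Applying $P_\perp$ to $(\omega-H)|u\rangle=|\phi\rangle$ gives
\begin{equation}
|u(\omega)\rangle=G({\cp Q},\omega)\left[|\phi\rangle-(H_\perp-\omega)^{-1}|b\rangle\right].\label{u}
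\end{equation}
With (\ref{Jphi}), we arrive at
\begin{align}
\frac{\sqrt V\langle\nu|f^{\dag}_{\cp q}|\phi\rangle}{G({\cp Q},\omega_\nu)}&=\langle\nu|\Delta^{\dag}_{\cp P}|{\rm FS}\rangle_N-r_\nu,\label{amp}\\
r_\nu&=\langle\nu|J^{\dag}_{\cp q}(H_\perp-\omega_\nu)^{-1}|b\rangle.\nonumber
\end{align}
Hence $|\sqrt{\tilde w_\nu}-\sqrt{w_\nu}|\le|r_\nu|$.

Secondly, we bound the contact by the energy. Since $0<1+sg<1$, the Hamiltonian at the shifted coupling satisfies
\begin{equation}
H(s)=H-\frac{s}{1+sg}\hat C\le H-s\hat C .
\end{equation}
In the sector with $N$ fermions this implies
\begin{equation}
s\,\hat C\le H-{\cal E}_N(s),\label{contact}
\end{equation}
and likewise for $N+1$. Let $\Pi$ project onto the states $|\nu\rangle$ with $E_\nu\le E_*$. From (\ref{JJ}) and (\ref{contact}) at $s'$,
\begin{equation}
\|\Pi J^{\dag}_{\cp q}\|^2=\|\Pi\hat C\Pi\|\le C_*.\label{PJ}
\end{equation}

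Thirdly, we bound the dressing of the injected impurity. Set $X=H_\perp-\omega_*\ge D$, $|\chi\rangle=X^{-1}|b\rangle$ and $\kappa=\langle b|X^{-1}|b\rangle$. The state $|\phi\rangle$ is a kinetic-energy eigenstate orthogonal to $|\chi\rangle$, so $\kappa=\langle\phi|H|\chi\rangle=g\langle\phi|F^{\dag}F|\chi\rangle$. Also $\langle\phi|F^{\dag}F|\phi\rangle=n$. The Cauchy-Schwarz inequality, Eq.(\ref{contact}) and ${\cal E}_N(s)\ge\omega_*$ then give
\begin{equation}
\kappa^2\le n\langle\chi|\hat C|\chi\rangle\le\frac ns\langle\chi|X|\chi\rangle=\frac ns\,\kappa .\label{kappa}
\end{equation}
Thus $\kappa\le n/s$, even though the norm of $|b\rangle$ need not stay finite as the cutoff is removed.

Finally, we sum over $\nu$. Bounding each term separately would fail, because the number of states grows with $V$. Instead we use the standard representation
\begin{equation}
(H_\perp-\omega_\nu)^{-1}=\int_0^\infty dt\,e^{-t(E_*-E_\nu)}e^{-tX},
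\end{equation}
which collects all the $r_\nu$ into a single vector:
\begin{equation}
\sum_{E_\nu\le E_*}r_\nu|\nu\rangle=\int_0^\infty dt\,e^{-t(E_*-H)}\,\Pi J^{\dag}_{\cp q}\,e^{-tX}|b\rangle .\label{vec}
\end{equation}
The first exponential has norm at most one on the range of $\Pi$. For the last factor,
\begin{equation}
\big\|e^{-tX}|b\rangle\big\|\le\sqrt\kappa\,\sup_{x\ge D}\sqrt x\,e^{-tx}.
\end{equation}
The supremum is $(2et)^{-1/2}$ for $t<1/(2D)$ and $\sqrt De^{-tD}$ otherwise. Each range contributes $(eD)^{-1/2}$ to the $t$ integral. By (\ref{PJ}), the norm of (\ref{vec}) is at most $2\sqrt{C_*\kappa/(eD)}$. Squaring and using $\kappa\le n/s$ proves (\ref{main}).

The bound controls the measured spectrum directly. If $\rho$ has weight $Z$ in any energy window below $E_*$, however narrow, then the weight $\tilde Z$ of $\tilde\rho_{\cp q}$ in that window obeys
\begin{equation}
\big|\sqrt{\tilde Z}-\sqrt Z\big|\le\sigma .
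\end{equation}
A line with weight above $\sigma^2$ can therefore be neither missed nor spurious. Moreover, (\ref{Jphi}) and (\ref{PJ}) give $\sum_{E_\nu\le E_*}w_\nu\le C_*$. Factoring $\tilde w_\nu-w_\nu$ as a difference of squares and using Cauchy-Schwarz, we obtain
\begin{equation}
\int_{-\infty}^{E_*}dE\,\big|\tilde\rho_{\cp q}({\cp P},E)-\rho({\cp P},E)\big|\le2\sigma\sqrt{C_*}+\sigma^2.\label{TV}
\end{equation}
The full line shape is thus reproduced. This includes the damping of a moving molecule\cite{Milczewski}, which is absent for the molecule pole of Section~\ref{sea}.

The volume and cutoff enter $\sigma$ only through ground-state energies. To remove them we assume stability, the usual premise of the polaron problem: the impurity lowers the energy by an amount that stays bounded in both limits. If this holds at just one stronger coupling, we can keep $s=s'$ fixed. Since $D\sim\epsilon^f_{\cp q}$, we get $\sigma^2=O(q^{-2})$ in either dimension.

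In 3D, the quantitative form of stability is
\begin{equation}
{\cal E}_N\ge-B\,(n^{2/3}+a_s^{-2})/m_f,\label{stab}
\end{equation}
with $B$ depending only on the mass ratio. Moser and Seiringer proved this for the zero-range model in a hard-wall box, for $m/m_f$ above a critical value of about $0.36$\cite{Moser}. We assume it for our periodic regularization. The condition ${\cal E}_N(s)\ge\omega_*$ then allows $s\propto\mu q$ at large $q$, while $C_*$ does not depend on $q$. Consequently
\begin{equation}
\sigma^2/C_*=O\big[(k_F/q)^3\big],
\end{equation}
and the error (\ref{TV}) is $O[(k_F/q)^{3/2}]$, uniformly in ${\cp P}$, volume and cutoff.

As a check, take an empty bath. Then $\sigma=0$ and $G=1/(\omega-\epsilon_{\cp Q})$, and the 3D dimer has residue $Z=2\pi/(\mu^2a_s)$. The line strength in (\ref{rate}) becomes $ZG^2=8\pi a_s^3/(1+k^2a_s^2)^2$, with $k$ the relative momentum. This is the dimer's momentum distribution, as required for a two-body bound-free transition\cite{Chin}. Heuristically, a fast probe restores this two-body relation in the medium because association takes place over a distance $1/q\ll1/k_F$. The same short-distance picture underlies the large-momentum structure of single-particle spectra\cite{Tan,Schneider}.

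We add two practical comments. First, the prefactor in (\ref{rate}) needs no many-body calculation, since $G$ follows from the spectrum measured without probes. Alternatively, (\ref{u}) gives $G^{-1}=\omega-\epsilon_{\cp Q}-gn+\langle b|(H_\perp-\omega)^{-1}|b\rangle$. For $\omega\le\omega_*$ this differs from $\omega-\epsilon_{\cp Q}$ by at most $n/s$ as $g\to0$.

Secondly, the decrease of $G$ with $q$ can be offset by a larger $\Omega$, because the sea itself absorbs nothing at these detunings. For an order-of-magnitude estimate, take equal masses and the vacuum residue. The molecule line then has
\begin{equation}
\int d\omega\,R\approx\frac{32}{3}(\Omega G)^2\,\frac{n_p}{n}\,\frac{E_F^2}{k_Fa_s}.
\end{equation}
At $q=3k_F$, a Doppler width of about $0.1E_F$ permits a momentum disk of thickness $k_F/60$ and radius $0.3k_F$. By the Pauli principle it holds $n_p/n\approx10^{-3}$. For $|\Omega G|=0.1$ and $1/(k_Fa_s)=1.3$, the rate is of order $10^{-3}E_F$, or ten percent transfer in a time $100/E_F$. At this drive the light shift $\Omega^2G$ must be subtracted. Raman momentum transfers of $2.6k_F$ per pulse are already in use\cite{moving}.

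\section{Summary and outlook}\label{summary}

We have shown that the vanishing residue of the molecule does not hide it from linear response. With one particle-hole excitation retained, the response of a plain Fermi sea displays the double-well dispersion and determines the molecule spectral function at any temperature. With fast probe atoms, the response gives the exact molecule spectral function, up to the error (\ref{main}). The polaron line without probes and the molecule line with probes can be recorded at the same coupling, whichever is lower. The transition is then located where the polaron energy crosses $E_M(0)-E_F$.

The exact result concerns one impurity, a bath at $T=0$, and leading order in $\Omega^2$ and in the probe density. Our finite-temperature result still relies on the truncation. Extending (\ref{main}) to a thermal bath would require a replacement for the ground-state bound (\ref{contact}), and remains open. Since (\ref{main}) assumes nothing about the shape of the molecule band, the scheme can also test for the finite-momentum minimum predicted at weaker attraction\cite{Schmidt}.

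\end{document}
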